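\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}

\title{A Short Count of Non-Backtracking Walks\\ and Strong Refutations of Random CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
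\maketitle

\begin{abstract}
A theorem of d'Orsi and Trevisan says that, for a random $k$-XOR instance with $n$ variables and $n^{k/2}/\eps^2$ constraints, one can certify in polynomial time that no assignment satisfies more than a $1/2+O(\eps)$ fraction of the constraints. We give a short proof that uses only elementary linear algebra and counting.

The proof consists of a Cauchy--Schwarz step, an eigenvector computation and one count of walks. It discards no constraint, pair of constraints or walk. The same argument covers every $k\geq 3$ and every $\eps$, with a constant that does not depend on $k$. We also derive from it strong refutations for arbitrary predicates and an approximation scheme for instances with adversarial signs.
\end{abstract}

\section{Introduction}

A random 3SAT formula with $n$ variables and a large constant times $n$ clauses is far from satisfiable, but no efficient algorithm is known to prove this. A \emph{strong refutation} is an efficiently checkable proof that every assignment violates a constant fraction of the clauses. Feige \cite{Fei02} conjectured that such proofs are hard to find at this density, and deduced several inapproximability results.

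With more clauses, spectral methods succeed \cite{GK01,FG01,CGL07}. For constraints on $k$ variables the problem reduces to $k$-XOR, for which $n^{k/2}(\log n)^{O(1)}$ random constraints suffice \cite{AOW15,BM16}. When $k$ is even the logarithms are easy to remove. The instance flattens to a square matrix with independent entries, a union bound controls its $\infty\to1$ norm, and Grothendieck's inequality makes the bound certifiable \cite{AN04}. When $k$ is odd, one first pairs up constraints. For $k=3$ this gives an $n^2\times n^2$ matrix built from about $n^{3/2}$ random constraints. That is too little randomness for the union bound, and the matrix is so sparse that its heaviest rows spoil the spectral norm.

We know of two proofs that remove the logarithms for odd $k$. The first is due to d'Orsi and Trevisan \cite{dT22}. They prove a new Ihara--Bass formula for weighted matrices and apply it to the matrix of pairs, after splitting off its degenerate entries. Their trace computation has to deal with absolute values of sums, and is restricted to a class of tangle-free hypergraph walks. The second is due to Schmidhuber and Hastings \cite{SH26}, who obtain the whole trade-off between density and running time from a degree-normalized Kikuchi matrix. For odd $k$ their certificate uses a random rooting of the constraints, a locally sparse selection of pairs and diagonal correction terms, and it requires $\eps=\Omega(n^{-1/12})$. The proof below needs none of these devices.

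\subsection{Our Results}

The three statements below are from \cite{dT22}; our contribution is their proof. Throughout, $k\geq3$, $0<\eps\leq 1$, and $n$ is large.\footnote{The case $k=2$ is the classical argument for even $k$ recalled above.} The parameter $\eps$ may depend on $n$.

\paragraph{Strong refutations.} The main theorem is the following.

\begin{theorem}[Strong refutations of random $k$-XOR]\label{thm:xor}
There is a deterministic algorithm, running in time $n^{O(k)}$, that outputs an upper bound on the optimum of any $k$-XOR instance. On a random instance with at least $n^{k/2}/\eps^2$ constraints, with probability at least $0.99$, this bound is at most $\frac12+O(\eps)$. The implied constant is universal.
\end{theorem}

\begin{theorem}[Strong refutations of random CSPs]\label{thm:csp}
Let $P:\{\pm1\}^k\to\{0,1\}$ have mean $\E P$. Theorem~\ref{thm:xor} holds for $\mathrm{CSP}(P)$ with the bound $\E P+O_k(\eps)$.
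\end{theorem}

\paragraph{Adversarial sign patterns.} The estimate behind Theorem~\ref{thm:xor} also yields an approximation scheme.

\begin{theorem}[Algorithm for adversarial signs]\label{thm:ptas}
Sample a $k$-XOR or $\mathrm{CSP}(P)$ instance with at least $n^{k/2}/\eps^2$ constraints, and let an adversary then choose all signs or negation patterns. With probability at least $0.99$, an algorithm running in time $n^{O(k/\eps^2)}$ finds an assignment of value at least $\Opt-O_k(\eps)$.
\end{theorem}

Theorem~\ref{thm:xor} is proved in Sections~\ref{sec:ihara} and~\ref{sec:xor}, without appeal to outside results.

\subsection{Our Techniques}

We keep the outline of \cite{dT22}: pair up the constraints, bound the spectral radius of a non-backtracking matrix $B$, and turn this into a semidefinite inequality in the manner of Fan and Montanari \cite{FM17}. Three changes make the outline short to carry out.

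\paragraph{Parallel edges in place of weights.} Each pair of constraints gets its own edge, and parallel edges are never merged. All weights are then $\pm1$. We need only one direction of the ordinary Ihara--Bass correspondence, and the sign of a walk is a product of signs of constraints.

\paragraph{Counting every walk.} We bound $\E\|B^{q-1}\|_F^2$ for $q\approx\ln n$. A walk is viewed as two walks in a colored graph whose edges are the constraints. One parameter, the \emph{excess} $s$, counts all coincidences among their vertices and colors. Excess $s$ reduces the expected number of occurrences by a factor $n^{-s/2}$. It also bounds the degrees of the traversed graph by $6s+2$, so each step has only $O(s+1)$ possible descriptions. For $q\approx\ln n$ we have
\[
(s+1)^{O(q)}\leq 2^{O(q)}\,n^{s/4},
\]
so the sum over $s$ is geometric. Tangled walks, overlapping pairs and repeated constraints are all included in this sum.

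\paragraph{One trilinear form.} We cut every scope into three blocks. Odd $k$, even $k$ and all Fourier terms of a predicate then become cases of a single statement, Theorem~\ref{thm:main}.

\paragraph{Sources.} The pairing step goes back to \cite{FG01,CGL07}, and the encoding of walks to \cite{FK81}. Benaych-Georges, Bordenave and Knowles \cite{BBK20} bound non-backtracking spectral radii without tangle-freeness for matrices with independent entries. Paying for the choices of a walk with its excess is also central to \cite{SH26}, and our certificate is close to the reweighting of \cite{HKM23}. What we add is the two-walk count, in particular Lemma~\ref{lem:degree}, which applies to the unmodified graph of pairs.

\subsection{Perspective}

We do not recover the superpolynomial-time trade-off of \cite{SH26}, and we neither use nor reprove the weighted determinant identity of \cite{dT22}. It would be interesting to know whether the count extends to higher Kikuchi levels. It does use the randomness of the scopes, so adversarial hypergraphs would need another idea.

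\section{Preliminaries}\label{sec:prelim}

Random objects are written in boldface. The notation $O(\cdot)$ hides universal constants, and $O_k(\cdot)$ hides constants depending on $k$. The spectral radius and the Frobenius norm of a square matrix satisfy $\rho(B)^q\leq\|B^q\|_F$.

\subsection{CSPs and $k$-XOR}

A $k$-XOR constraint consists of a $k$-subset $\alpha\subseteq[n]$, its \emph{scope}, and a sign $\sigma$. It asks that $x^\alpha:=\prod_{i\in\alpha}x_i$ equal $\sigma$. A random instance includes each scope independently with probability $p$ and gives it a uniform sign. We set $\bar m=p\binom nk$.

A $\mathrm{CSP}(P)$ constraint is a pair $(c,\alpha)\in\{\pm1\}^k\times[n]^k$, and asks that $P(c_1x_{\alpha_1},\dots,c_kx_{\alpha_k})=1$. A random instance includes each pair independently with probability $p$. We set $\bar m=p\,2^kn^k$.

These are the models of \cite{dT22}, and ``the number of constraints'' in our theorems means $\bar m$. Theorems~\ref{thm:xor} and~\ref{thm:csp} also hold if exactly $\bar m$ constraints are drawn independently and uniformly, with $p\leq 1$ defined by the same formulas. After decreasing $\eps$ we may assume $\bar m=n^{k/2}/\eps^2$. By Chebyshev's inequality, the actual number $m$ of constraints is at least $\bar m/2$ with probability $1-o(1)$. We write $\Val(x)$ for the fraction of constraints satisfied by $x\in\{\pm1\}^n$, and $\Opt$ for its maximum.

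\subsection{Colored graphs}

A \emph{colored graph} $H$ is a bipartite multigraph with sides $U,V$ of size $N$, in which every edge $e$ has a color $\ell_e\in[L]$ and a sign $\sigma_e\in\{\pm1\}$. The endpoints of $e$ are $a_e\in U$ and $b_e\in V$, and its \emph{type} is $(a_e,b_e,\ell_e)$. We associate to $H$ the polynomial
\[
\Phi_H(y,z)=\sum_e\sigma_e\,y_{a_e}y_{b_e}z_{\ell_e},\qquad y\in\{\pm1\}^{U\cup V},\ z\in\{\pm1\}^L .
\]

\begin{definition}
A random colored graph is \emph{$p$-sparse} if it is generated as follows. Each of finitely many independent trials produces at most one edge, and the expected total number of edges of any one type is at most $p$. The edges then receive independent uniform signs.
\end{definition}

Distinct edges come from distinct trials. Hence, for any types $\tau_1,\dots,\tau_h$, not necessarily different,
\begin{equation}\label{eq:sparse}
\E\,\#\{(e_1,\dots,e_h)\text{ distinct edges of types }\tau_1,\dots,\tau_h\}\leq p^h .
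\end{equation}

\section{An Ihara--Bass inequality for signed multigraphs}\label{sec:ihara}

Let $G$ be a multigraph without loops, with a sign $\sigma_e$ on each edge. Let $A_{uv}$ be the sum of the signs of the edges between $u$ and $v$. Let $D$ be the diagonal matrix of degrees, counted with multiplicity. Each edge gives two directed edges $e,e^{-1}$ of the same sign. The \emph{non-backtracking matrix} is indexed by directed edges:
\[
B_{ef}=\begin{cases}\sigma_e&\text{if $f$ starts where $e$ ends and $f\neq e^{-1}$,}\\0&\text{otherwise.}\end{cases}
\]
Returning along a parallel edge is allowed. If $G$ has no edges we set $\rho(B)=0$. The next lemma is a known consequence of the Ihara--Bass formula \cite{Bas92,WF09,FM17}, and we prove it directly.

\begin{lemma}\label{lem:ihara}
If $\lambda>\max\{\rho(B),1\}$, then $A\preceq\lambda\,\Id+D/\lambda$.
\end{lemma}

\begin{proof}
The matrix $K(t)=t\,\Id+(D-\Id)/t-A$ is positive definite for large $t$. We show that it is nonsingular for all $t\geq\lambda$. By continuity $K(\lambda)\succ0$, which implies the lemma.

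Suppose that $K(t)y=0$ with $y\neq0$ and $t\geq\lambda$. For a directed edge $e$ from $u$ to $v$, put $\phi(e)=t\sigma_ey_v-y_u$. At every vertex $v$,
\[
\sum_{f\text{ leaving }v}\phi(f)=t(Ay)_v-D_{vv}y_v=(t^2-1)y_v .
\]
In particular $\phi\neq0$. For $e$ from $u$ to $v$ we get
\[
(B\phi)(e)=\sigma_e\big((t^2-1)y_v-\phi(e^{-1})\big)=\sigma_e\big(t^2y_v-t\sigma_ey_u\big)=t\phi(e).
\]
So $t$ is an eigenvalue of $B$, although $t>\rho(B)$.
\end{proof}

\section{Strong refutations for random $k$-XOR}\label{sec:xor}

All our results follow from a bound on random trilinear forms.

\begin{theorem}\label{thm:main}
For every colored graph $H$ one can compute in polynomial time a number $\Cert(H)\geq\max_{y,z}|\Phi_H(y,z)|$, with the following guarantee. Let $\bH$ be $p$-sparse, put $d=pN\sqrt L$, and suppose that
\[
n\leq N\leq n^k,\qquad n\leq L\leq N^2,\qquad 1\leq d\leq n^k .
\]
Then $\E\,\Cert(\bH)^2\leq 2^{O(k)}\,dLN^2$.
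\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
Write $k=2r+j$ with $r\geq1$ and $j\in\{1,2\}$. Let $U,V$ be two copies of the family of $r$-subsets of $[n]$, and let the colors be the $j$-subsets. Thus $N=\binom nr$ and $L=\binom nj$. Turn each constraint into an edge with the same sign: the $r$ smallest variables form $a_e$, the next $r$ form $b_e$, and the rest form $\ell_e$. The resulting graph $\bH$ is $p$-sparse in both sampling models. Taking $y_a=x^a$ and $z_\ell=x^\ell$ gives
\[
\Val(x)=\frac12+\frac{\Phi_{\bH}(y,z)}{2m}\leq\frac12+\frac{\Cert(\bH)}{2m}.
\]
The algorithm outputs the right-hand side.

The conditions on $N$ and $L$ hold, and $d\leq N\sqrt L\leq n^{k/2}/r!$. Since $\binom nk\leq N^2L$, we also have $d\geq\bar m/(N\sqrt L)\geq1$. Theorem~\ref{thm:main} and $\binom nk\geq(n/k)^k$ now give
\[
\frac{\E\,\Cert(\bH)^2}{\bar m^2}\leq 2^{O(k)}\frac{(N\sqrt L)^3}{\bar m\binom nk}\leq\frac{2^{O(k)}k^k}{(r!)^3}\,\eps^2=O(\eps^2).
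\]
The last step holds because $(r!)^3\geq k^{3k/2}\,2^{-O(k)}$. Markov's inequality and $m\geq\bar m/2$ finish the proof.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}.

\subsection{The certificate}\label{sec:cert}

Let $H$ have $m$ edges. Its \emph{pair graph} $G$ has vertex set $U^2\cup V^2$. For each ordered pair $(e,f)$ of distinct edges of $H$ with the same color, $G$ has an edge of sign $\sigma_e\sigma_f$ between $(a_e,a_f)$ and $(b_e,b_f)$. Let $M$ be the number of edges of $G$, and let $A,D,B$ be its matrices from Section~\ref{sec:ihara}.

Given $y$ and $z$, put $w_{(u,u')}=y_uy_{u'}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\Phi_H(y,z)^2\leq L\sum_{\ell}\Big(\sum_{e:\,\ell_e=\ell}\sigma_ey_{a_e}y_{b_e}\Big)^2=L\Big(m+\tfrac12w^{\mathsf T}Aw\Big).
\end{equation}
Call a positive integer $\lambda$ \emph{valid} if $A\preceq\lambda\,\Id+D/\lambda$. The vector $w$ has $2N^2$ entries, all $\pm1$, and $D$ has trace $2M$. So for valid $\lambda$,
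\begin{equation}\label{eq:cert}
\Phi_H(y,z)^2\leq L\big(m+\lambda N^2+M/\lambda\big).
\end{equation}
We define $\Cert(H)^2$ as the least value of the right-hand side over valid $\lambda$. Every $\lambda>M$ is valid and the right-hand side increases in that range. It therefore suffices to test $\lambda=1,\dots,M+1$, and each test is a Gaussian elimination.

In view of Lemma~\ref{lem:ihara}, the main task is the following bound.

\begin{lemma}\label{lem:radius}
In the setting of Theorem~\ref{thm:main}, $\E\,\rho(\bB)\leq2^{O(k)}d$.
\end{lemma}

\subsection{From non-backtracking walks to tours}

Fix $q=\lfloor\ln n\rfloor$. A walk in $G$ is a pair of walks in $H$ that move in step. A \emph{tour} is an ordered pair of closed walks of length $2q$ in $H$ that start on the same side, and whose edges $e_1,\dots,e_{2q}$ and $f_1,\dots,f_{2q}$ satisfy:
\begin{itemize}
\item[(T1)] for every $i$, the edges $e_i$ and $f_i$ are distinct and have the same color;
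\item[(T2)] $(e_i,f_i)\neq(e_{i+1},f_{i+1})$ whenever $0<i<2q$ and $i\neq q$;
\item[(T3)] the two walks together use at most $2q$ distinct edges.
\end{itemize}

\begin{lemma}\label{lem:tours}
$\E\|\bB^{q-1}\|_F^2$ is at most the expected number of tours in $\bH$.
\end{lemma}

\begin{proof}
Expanding $\|B^{q-1}\|_F^2$ gives a sum over pairs of non-backtracking walks in $G$ with $q$ edges each, having the same first and the same last directed edge. The summand is the product of the signs of all $2q$ edges; the common last edge contributes a square. Follow the first walk and then the second one backwards. This maps the pairs injectively to pairs of closed walks in $H$ satisfying (T1) and (T2), and the summand is $\prod_i\sigma_{e_i}\sigma_{f_i}$.

Averaged over the signs, the summand is $1$ if every edge of $H$ occurs an even number of times among these $4q$ factors, and $0$ otherwise. In the first case (T3) holds.
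\end{proof}

\subsection{Encoding tours}

Read the first walk of a tour and then the second, numbering vertices and edges in order of first appearance. The \emph{shape} of the tour is the pair of walks written with these numbers. It does not record colors.

Let $F$ be the graph traversed by the two walks, with $v$ vertices and $h\leq2q$ edges. It has at most two components, so $v\leq h+2$. The relations $e_i\sim f_i$ generate an equivalence relation on the edges of $F$; let $\kappa$ be its number of \emph{classes}. By (T1), each class is monochromatic and has at least two edges, so $2\kappa\leq h$. The \emph{excess}
\[
s=(h+2-v)+(h-2\kappa)
\]
is thus a sum of two nonnegative integers. It depends only on the shape.

\begin{lemma}[Expectation of a shape]\label{lem:shape}
The expected number of tours in $\bH$ with a given shape of excess $s$ is at most $2N^2d^{2q}n^{-s/2}$.
\end{lemma}

\begin{proof}
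Choose the starting side, a vertex of $\bH$ on the appropriate side for each vertex of the shape, and a color for each class. There are at most $2N^vL^\kappa$ choices, and each fixes the types of all $h$ edges. By \eqref{eq:sparse} and $p=d/(N\sqrt L)$, the expectation is at most
\[
2N^vL^\kappa p^h=2N^2d^h\cdot N^{-(h+2-v)}\,L^{-(h-2\kappa)/2}.
\]
Now use $d\geq1$, $h\leq2q$ and $N,L\geq n$.
\end{proof}

Either walk of a tour may backtrack on its own. The next lemma shows that the excess pays for this.

\begin{lemma}[Degrees]\label{lem:degree}
Every vertex of $F$ has degree at most $6s+2$.
\end{lemma}

\begin{proof}
We first count the leaves of $F$, that is, its vertices of degree one. At most four vertices are visited at times $0$, $q$ or $2q$. Any other leaf is visited at a time $i$ covered by (T2), say by the first walk, and then $e_i=e_{i+1}$. By (T2) we have $f_i\neq f_{i+1}$, and by (T1) both differ from $e_i$. So the edge at this leaf lies in a class with at least three edges.

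A class of size $t\geq3$ has $t\leq3(t-2)$, and the sum of $t-2$ over all classes is $h-2\kappa$. Hence these classes contain at most $3(h-2\kappa)$ edges, and $F$ has at most $4+6(h-2\kappa)$ leaves.

In the identity $\sum_u(\deg u-2)=2(h-v)$, leaves contribute $-1$ and all other terms are nonnegative. Every vertex $u$ therefore satisfies
\[
\deg u-2\leq2(h-v)+4+6(h-2\kappa)\leq6s.\qedhere
\]
\end{proof}

\begin{lemma}[Enumeration of shapes]\label{lem:count}
There are at most $(6s+4)^{4q}(2q+2)^{s+1}$ shapes of excess $s$.
\end{lemma}

\begin{proof}
Read the $4q$ steps in the order used for the numbering. Each step crosses
\begin{itemize}
\item[(a)] an edge crossed before,
\item[(b)] a new edge to a new vertex, or
\item[(c)] a new edge to a vertex seen before.
\end{itemize}
For each step record which case occurs. In case (a), record also the rank of the edge among the known edges at the current vertex. By Lemma~\ref{lem:degree} there are at most $6s+4$ possibilities per step.

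Finally, record the starting vertex of the second walk and the destination of each step of kind (c). There are at least $v-2$ steps of kind (b), hence at most $h-v+2\leq s$ of kind (c). Each recorded vertex is a number between $1$ and $2q+2$. The shape can be rebuilt step by step from this record.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
Since $6s+4\leq96(1+s/16)\leq96\,e^{s/16}$ and $q\leq\ln n$, we have $(6s+4)^{4q}\leq96^{4q}n^{s/4}$. For large $n$, Lemmas~\ref{lem:tours}, \ref{lem:shape} and~\ref{lem:count} give
\[
\E\|\bB^{q-1}\|_F^2\leq2N^2(96^2d)^{2q}(2q+2)\sum_{s\geq0}\Big(\frac{2q+2}{n^{1/4}}\Big)^s\leq 8(q+1)N^2(96^2d)^{2q}.
\]
By Jensen's inequality,
\[
\E\,\rho(\bB)\leq\big(\E\|\bB^{q-1}\|_F^2\big)^{1/(2q-2)}\leq O(d)\cdot(Nd)^{1/(q-1)}\leq O(e^{4k}d),
\]
because $Nd\leq n^{2k}$ and $q-1\geq\frac12\ln n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
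Soundness and running time were shown in Section~\ref{sec:cert}. By \eqref{eq:sparse} and $L\leq N^2$,
\[
\E\,m\leq pN^2L\leq dN^2,\qquad \E\,M\leq p^2N^4L=d^2N^2 .
\]
The integer $\lambda=\lfloor\rho(\bB)+d\rfloor+1$ is valid by Lemma~\ref{lem:ihara}, and $d\leq\lambda\leq\rho(\bB)+2d$. Using it in \eqref{eq:cert} gives $\E\,\Cert(\bH)^2\leq LN^2\,(\E\,\rho(\bB)+4d)$. Apply Lemma~\ref{lem:radius}.
\end{proof}

\section{Strong refutations for random CSPs}\label{sec:csp}

As in \cite{AOW15,dT22}, we treat each Fourier term of the predicate separately.

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Write $c^S=\prod_{i\in S}c_i$ and $x^{\alpha_S}=\prod_{i\in S}x_{\alpha_i}$. The Fourier expansion of $P$ gives
\begin{equation}\label{eq:fourier}
\Val(x)=\E P+\frac1m\sum_{\emptyset\neq S\subseteq[k]}\hat P(S)\sum_{(c,\alpha)}c^Sx^{\alpha_S},\qquad|\hat P(S)|\leq1,
\end{equation}
where the inner sum runs over the constraints. Fix $S$, and cut each scope into blocks $\alpha=(a,b,\ell)$ of lengths $r,r,j$, so that $N=n^r$ and $L=n^j$. Then $x^{\alpha_S}=y_ay_bz_\ell$, where each factor is the part of the monomial that comes from that block. The inner sum equals $\Phi_{\bH_S}(y,z)$ for the graph $\bH_S$ with an edge of type $(a,b,\ell)$ and sign $c^S$ for each constraint.

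If the constraints are $\bar m$ independent draws, $\bH_S$ is $2^kp$-sparse. In the other model, fix $i\in S$ and match each $(c,\alpha)$ with the constraint obtained by negating $c_i$. When both are present their terms cancel, and we leave both out of $\bH_S$. Each matched pair is now an independent trial, which produces an edge with probability at most $2p$ and gives it a uniform sign. So $\bH_S$ is again $2^kp$-sparse.

Theorem~\ref{thm:main} applies with $d=2^kp\,n^{k/2}=\eps^{-2}$, and gives
\[
\E\,\Cert(\bH_S)\leq2^{O(k)}n^{k/2}/\eps=2^{O(k)}\eps\bar m.
\]
The algorithm outputs $\E P+\frac1m\sum_{S\neq\emptyset}\Cert(\bH_S)$, and Markov's inequality finishes the proof.
\end{proof}

\section{Algorithm for CSPs with adversarial signs}\label{sec:ptas}

This section is not needed for the refutation theorems. It combines Theorem~\ref{thm:main} with global correlation rounding \cite{BRS11,RT12}; see \cite{AMX26} for recent related work. Reading a refutation as a bound on Rademacher complexity is an idea of \cite{BM16}.

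We use the following standard facts \cite{BS16}. A \emph{pseudo-expectation} of degree $2t$ is a linear functional $\pE_\mu$ on polynomials of degree at most $2t$, modulo $x_i^2=1$, with $\pE_\mu1=1$ and $\pE_\mu g^2\geq0$ for $\deg g\leq t$. One can optimize over these functionals in time $n^{O(t)}$, up to exponentially small error. They satisfy Cauchy--Schwarz and agree with a true distribution on any $t$ variables. Conditioning on the value of one variable lowers the degree by at most $2$, and averaging over that value recovers the original functional.

The inequalities \eqref{eq:cs} and \eqref{eq:cert} use only Cauchy--Schwarz and a positive semidefinite matrix. Hence, when $y$ and $z$ are the monomials in $x$ used above,
\begin{equation}\label{eq:sos}
|\pE_\mu\Phi_H|\leq\Cert(H)\qquad\text{for all $\mu$ of degree at least $2k$.}
\end{equation}

\begin{fact}[Symmetrization and contraction {\cite[Chapters 4 and 6]{LT91}}]\label{fact:lt}
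Let $\Omega$ be finite and $\Theta\subseteq\mathbb R^\Omega$ bounded. Let $\bm\xi_\omega$ be independent bounded random variables, $\bm\sigma_\omega$ further independent uniform signs, and $\phi_\omega$ $1$-Lipschitz functions vanishing at $0$. With suprema over $\theta\in\Theta$,
\begin{align*}
\E\sup\sum_\omega(\bm\xi_\omega-\E\bm\xi_\omega)\theta_\omega&\leq2\,\E\sup\sum_\omega\bm\sigma_\omega\bm\xi_\omega\theta_\omega,\\
\E\sup\sum_\omega\bm\sigma_\omega\phi_\omega(\theta_\omega)&\leq\E\sup\sum_\omega\bm\sigma_\omega\theta_\omega.
\end{align*}
\end{fact}

Let $\Omega$ be the set of potential constraints (scopes, for XOR). Each $\omega\in\Omega$ has a scope $\alpha(\omega)$ and is included independently with probability $p$; let $\bm\xi_\omega$ be its indicator. Let $\mu^\times$ be the product distribution with the same means as $\mu$, and put
\[
\delta_{\mu,S}(\omega)=\pE_\mu x^{\alpha(\omega)_S}-\E_{\mu^\times}x^{\alpha(\omega)_S}.
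\]
Here $S$ ranges over nonempty subsets of $[k]$; for XOR only $S=[k]$ occurs. By \eqref{eq:fourier}, whatever signs the adversary chooses,
\begin{equation}\label{eq:round}
\pE_\mu\Val-\E_{\mu^\times}\Val\leq\frac1m\sum_S\sum_\omega\bm\xi_\omega|\delta_{\mu,S}(\omega)|.
\end{equation}

\begin{lemma}[From local to global correlation]\label{lem:local}
Let $\mathbf Z_S=\sup_\mu\sum_\omega(\bm\xi_\omega-p)|\delta_{\mu,S}(\omega)|$, where $\mu$ has degree $2k$. Then $\mathbf Z_S\geq0$ and $\E\,\mathbf Z_S\leq O_k(\eps\bar m)$.
\end{lemma}

\begin{proof}
A product distribution shows that $\mathbf Z_S\geq0$. By Fact~\ref{fact:lt}, and then \eqref{eq:sos} for both $\mu$ and $\mu^\times$,
\[
\E\,\mathbf Z_S\leq2\,\E\sup_\mu\sum_\omega\bm\sigma_\omega\bm\xi_\omega\,\delta_{\mu,S}(\omega)\leq4\,\E\,\Cert(\bH).
\]
Here $\bH$ has an edge of sign $\bm\sigma_\omega$ for each included $\omega$. It is $p$-sparse for XOR and $2^kp$-sparse for $\mathrm{CSP}(P)$, so the calculations of the previous sections give $\E\,\Cert(\bH)\leq O_k(\eps\bar m)$.
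\end{proof}

\begin{lemma}[Conditioning]\label{lem:global}
Let $T=k\lceil\eps^{-2}\rceil$ and let $\mu$ have degree $2T+2k$. Draw indices $i_1,i_2,\dots$ independently and uniformly from $[n]$, and let $\bm\mu_t$ be $\mu$ conditioned on values of $x_{i_1},\dots,x_{i_t}$ sampled from $\mu$. For some $t\leq T$ and all $S$,
\[
\E\,\frac1{|\Omega|}\sum_\omega|\delta_{\bm\mu_t,S}(\omega)|\leq k\eps+O(k^2/n).
\]
\end{lemma}

\begin{proof}
Let $\nu_t=\E\,\Var_{\bm\mu_t}(x_i)\in[0,1]$, with $i$ uniform in $[n]$. Some $t\in\{0,k,\dots,T-k\}$ has $\nu_t-\nu_{t+k}\leq\eps^2$. Let $g$ be the conditional mean of $x_i$ under $\bm\mu_t$ given $x_{i_{t+1}},\dots,x_{i_{t+k}}$. For $u\leq k$, Cauchy--Schwarz and the law of total variance give
\[
\E\,\Cov_{\bm\mu_t}(x_i,\,x_{i_{t+1}}\cdots x_{i_{t+u}})^2\leq\E\,\Var_{\bm\mu_t}(g)=\nu_t-\nu_{t+k}\leq\eps^2 .
\]
For uniform $\alpha\in[n]^k$, the difference $\pE_{\bm\mu_t}x^{\alpha_S}-\prod_{u\in S}\pE_{\bm\mu_t}x_{\alpha_u}$ telescopes into at most $k$ such covariances, with coefficients in $[-1,1]$. Its expected absolute value is thus at most $k\eps$. This difference equals $\delta_{\bm\mu_t,S}$ when the indices of $\alpha$ are distinct, which fails with probability at most $k^2/n$.
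\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
If $\eps<1/n$, exhaustive search is fast enough. Otherwise, compute $\mu$ of degree $2T+2k$ maximizing $\pE_\mu\Val$, so that $\pE_\mu\Val\geq\Opt$ up to negligible error. For every conditioning $\mu'$ of $\mu$ on at most $T$ variables, find an assignment of value at least $\E_{\mu'^\times}\Val$ by the method of conditional expectations. Return the best one. This takes time $n^{O(T)}$.

With probability at least $0.99$ we have $m\geq\bar m/2$ and $\sum_S\mathbf Z_S\leq O_k(\eps\bar m)$, by Lemma~\ref{lem:local}. This event does not involve the adversary. On it, Lemma~\ref{lem:global} and $p|\Omega|=\bar m$ show that the right-hand side of \eqref{eq:round} for $\bm\mu_t$ has mean $O_k(\eps)$. Since $\pE_{\bm\mu_t}\Val$ has mean $\pE_\mu\Val$, some conditioning $\mu'$ has $\E_{\mu'^\times}\Val\geq\Opt-O_k(\eps)$.
\end{proof}

\begin{remark}[Weighted tensors]
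The bound for random polynomials in \cite{dT22} follows in the same way. Let $\mathbf T$ be a tensor indexed by $[n]^k$ with independent centered entries in $[-1,1]$, each nonzero with probability at most $p$, where $n^{-k/2}\leq p\leq1$. Apply Fact~\ref{fact:lt} with $\bm\xi_\alpha=\mathbf T_\alpha$ and $\phi_\alpha(\theta)=\mathbf T_\alpha\theta$. This replaces the nonzero entries by uniform signs, at the cost of a factor $2$. By \eqref{eq:sos} and Theorem~\ref{thm:main}, the degree-$2k$ relaxation of $\max_x\sum_\alpha\mathbf T_\alpha x^\alpha$ has expected value $O_k(\sqrt p\,n^{3k/4})$.
\end{remark}

\end{document}
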